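# Identifying the Trial Generating Distribution in Nonparametric Calibration of Computer Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the parameters of a computer model vary between trials and outnumber its outputs, infinitely many parameter distributions reproduce the field data. We show that low-order dependence among the parameters removes this indeterminacy. Consider densities on a box that are a product of Beta weights times $e^f$. We prove that $m$ outputs determine the density when $f$ is a sum of real-analytic functions of $m$ variables, or of smooth functions of $m-1$ variables, however many parameters there are. In particular, one scalar output determines the analytic densities of any number of independent parameters, and two outputs determine an analytic pairwise Markov field. The hypothesis on the model is explicit and holds for almost every polynomial perturbation of any smooth model. For such perturbations, and at least three parameters, the data also determine the box. Nonlinearity is essential: among monotone analytic scalar models with two parameters, identification on almost every box fails exactly for the additive ones. We also prove posterior consistency for the true distribution, and a polynomial estimation rate in the smooth case.

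## 1. Introduction

A ***computer model*** $Q$ converts $n$ physical parameters $\lambda$ into $m$ measurable outputs. In many experiments the parameters change from one trial to the next, because each trial uses a different specimen, patient, or launch. The field observations are then a sample from the image $QP^{\mathrm t}$ of an unknown ***trial generating distribution*** $P^{\mathrm t}$. Calibration asks what this sample says about $P^{\mathrm t}$.

Usually $m<n$, so each observation locates $\lambda$ only on a contour of $Q$. Shi et al. [1] develop a nonparametric Bayesian solution in which the data weight the contours and a prior distributes mass along them. The posterior reproduces the data, but it generally differs from $P^{\mathrm t}$ no matter how many trials are run. The difference matters as soon as the calibrated model is used to predict a quantity that was not measured [2].

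### 1.1. Structured distributions and identification

A modeler often knows how the parameters depend on one another without knowing their distributions. They may be independent, as in the synthetic examples of [1], or interact only in pairs. We ask whether such knowledge suffices to recover $P^{\mathrm t}$.

A count of unknowns is discouraging. With one output and independent parameters, we seek $n$ functions of one variable from a single such function. For a sum of two parameters this is impossible. However, the output distribution is singular at the images of the $2^n$ vertices of the parameter box. At each order, these singularities give $2^n$ equations for $2n$ endpoint derivatives of the unknown densities. The equations are degenerate for a sum, but nonlinearity typically gives them full rank. We show that the same mechanism works for several outputs and dependent parameters.

### 1.2. Overview of the results in this paper

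The main result, Theorem 3.1, states that $m$ outputs of a nondegenerate model identify analytic interactions of order $m$ and smooth interactions of order $m-1$. Theorem 3.2 shows that almost every member of a finite-dimensional family of perturbations of any model is nondegenerate, and that the support need not be known. Theorem 3.4 gives a rank test for a specified scalar model and a complete dichotomy for two parameters. Theorem 3.5 shows that nonlinearity cannot be dropped and that the order $m$ cannot be raised in general. Theorems 4.1 and 4.2 concern estimation.

### 1.3. Related research

#### Selecting a solution of the calibration problem

The posterior of [1] is closely related to data-consistent inversion [3], and its stability is studied in [4]. Recent extensions impose several push-forward constraints [5] or a known marginal [6]. These methods select one of many solutions. Their failure to recover $P^{\mathrm t}$ is discussed in [2, 7], and [2] proposes adding moment or parametric information. Our classes are infinite-dimensional, and no marginal is known.

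#### Identification from linear observations

Kotlarski [8] recovers three independent variables, up to location, from two jointly observed sums. Rao [9] treats more general linear forms, and Vandermeulen [10] recovers mixtures of product measures from several linear projections. These results use linearity and more than one observed quantity. We know of no earlier result that recovers several unknown nonparametric marginals from one output of a general model.

#### Identification from singularities

Determining an analytic function by an induction on its Taylor coefficients is a strategy we take from boundary determination of conductivities [11] and inverse spectral theory [12]. Vertex contributions to Fourier integrals are used to reconstruct polytopes in [13], and singularities of sources are used to identify an unknown invertible mixing map in [14]. Our notion of genericity follows the embedding theorems of [15]. The counterexample in Theorem 3.5(1) exchanges zeros of Fourier transforms, as in phase retrieval [16]. The criterion for additivity used in Theorem 3.4(2) is classical in web geometry, and additive maps are also the exceptional case in [17].

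### 1.4. Outline

Sec. 2 formulates the problem and Sec. 3 states the identification results. Sec. 4 treats estimation, Sec. 5 gives examples, and Sec. 6 concludes. Proofs are in Appendix A.

## 2. Formulation of the identification problem

### 2.1. The statistical calibration problem

**Assumption 2.1.** $U\subset\mathbb R^n$ is open, $Q:U\to\mathbb R^m$ is $C^\infty$, and $1\le m<n$. The parameter space is a box $\Lambda=\prod_{j=1}^n[b_j^-,b_j^+]\subset U$ with $b_j^-<b_j^+$.

This assumption holds throughout. As in [1], a distribution $P$ solves the ***statistical calibration problem (SCP)*** if $QP=QP^{\mathrm t}$. A class of distributions is ***identified*** if $P\mapsto QP$ is injective on it.

For $S\subset\{1,\dots,n\}$ and $v\in\{-1,+1\}^{S^c}$, the face $F_{S,v}$ consists of the points of $\Lambda$ with $\lambda_j=b_j^{v_j}$ for $j\notin S$. We write these points as $(y,v)$, where $y=\lambda_S$ lists the ***free coordinates***. The ***$d$-skeleton*** is the union of the faces with $|S|\le d$.

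### 2.2. Interaction classes

A function has ***order at most $w$*** if it is a sum of functions that each depend on at most $w$ coordinates. For exponents $a_j^\pm>0$, set
$$
W_a(\lambda)=\prod_{j=1}^n(\lambda_j-b_j^-)^{a_j^--1}\,(b_j^+-\lambda_j)^{a_j^+-1}.
$$

**Definition 2.2.** $\mathcal S_w(\Lambda)$ is the set of probability distributions with density $W_a e^f$, where the exponents are arbitrary and $f\in C^\infty(\Lambda)$ has order at most $w$. $\mathcal A_w(\Lambda)$ is the subset for which $f$ is real-analytic on a neighborhood of $\Lambda$.

The class $\mathcal A_1(\Lambda)$ contains all products of Beta, truncated normal, and positive analytic densities. It is dense in total variation among product densities on $\Lambda$. By the Hammersley–Clifford theorem, order $w$ covers Markov fields whose cliques have at most $w$ vertices. The graph need not be known.

### 2.3. Nondegenerate models

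Let $\eta\in\mathbb R^m\setminus\{0\}$. A point $z\in\Lambda$ is ***$\eta$-critical for $\Lambda$*** if $\eta\cdot\partial_jQ(z)=0$ whenever $b_j^-<z_j<b_j^+$.

**Definition 2.3.** A point $x$ in the relative interior of $F_{S,v}$, with $|S|\le m-1$, is ***resolved*** if there is an $\eta$ such that

1. the vectors $\partial_iQ(x)$, $i\in S$, are linearly independent and orthogonal to $\eta$;
2. $\eta\cdot\partial_jQ(x)\ne0$ for all $j\notin S$;
3. $x$ is the only $\eta$-critical point of $\Lambda$ on the contour $Q^{-1}(Q(x))$.

For $|S|=m-1$ and $j\notin S$, let $\Delta_j=\det(\partial_SQ,\partial_jQ)$ be the corresponding minor of the Jacobian $J_Q$. At a resolved point of $F_{S,v}$, the numbers $\eta\cdot\partial_jQ$ are a common nonzero multiple of the $\Delta_j$.

**Definition 2.4.** $Q$ is ***nondegenerate*** on $\Lambda$ if, for each $S$ with $|S|=m-1$, the following hold for a dense set of $y$.

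- **(N1)** The point $(y,v)$ is resolved for every $v$.
- **(N2)** For every integer $k\ge1$, the linear system
$$
\sum_{j\notin S}u_{j,v_j}\,\Delta_j(y,v)^{-k}=0,\qquad v\in\{-1,+1\}^{S^c},\tag{2.1}
$$
in the unknowns $u_{j,\pm}$ has only the zero solution.

When $m=1$, we also require:

- **(N3)** If $\sum_js_j=0$ and $\sum_j\big(s_j\log|\partial_jQ(v)|+u_{j,v_j}\big)=0$ at every vertex $v$, then $s=0$.

For $m=1$, the set $S$ is empty and $\Delta_j=\partial_jQ$, so (N2) and (N3) involve only the gradient of $Q$ at the vertices. None of the conditions involves the unknown density.

## 3. Identification of the trial generating distribution

### 3.1. Uniqueness

We prove the main result in Sec. A.2.

**Theorem 3.1 (identification).** *Assume $Q$ is nondegenerate on $\Lambda$. Let $P,P'\in\mathcal S_m(\Lambda)$ have densities $W_ae^f$ and $W_{a'}e^{f'}$, and suppose $QP=QP'$. Then $a=a'$, and $f'-f$ vanishes with all its derivatives on the $(m-1)$-skeleton. Consequently, $\mathcal A_m(\Lambda)$ and $\mathcal S_{m-1}(\Lambda)$ are both identified. If the exponents are known, (N3) is not needed.*

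The interaction order that can be recovered depends on the number of outputs and not on the number of parameters.

The conclusion survives independent additive noise with any known law. Indeed, the characteristic function of the noise is nonzero near the origin, and that of $QP$ is entire.

### 3.2. Almost every model is nondegenerate

Let $Q_0:U\to\mathbb R^m$ be any smooth model, and let $Y:U\to\mathbb R^p$ be a smooth injective immersion. We may take $Y(\lambda)=\lambda$. Alternatively, $Y$ may be the state of a process model, in which case only the observation map is perturbed below. Let $\mathcal P$ be the space of polynomial maps $\mathbb R^p\to\mathbb R^m$ of degree at most $8n+3$, and consider
$$
Q=Q_0+\Psi\circ Y,\qquad \Psi\in\mathcal P. \tag{3.1}
$$
The next theorem is proved in Sec. A.3.

**Theorem 3.2.** *Fix $\Lambda$. For Lebesgue almost every $\Psi\in\mathcal P$, the model (3.1) has the following properties.*

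1. *It is nondegenerate on $\Lambda$, and it resolves every point of any countable subset of the $(m-1)$-skeleton fixed in advance.*
2. *Suppose $n\ge3$. If $\Lambda'\subset U$ is any box, $P\in\mathcal S_n(\Lambda)$, $P'\in\mathcal S_n(\Lambda')$, and $QP=QP'$, then $\Lambda'=\Lambda$.*

Combining the two theorems gives the following.

**Corollary 3.3.** *Let $n\ge3$ and fix $\Lambda$. For almost every $\Psi$, every $P^{\mathrm t}\in\mathcal A_m(\Lambda)$ is the only solution of its SCP in $\bigcup_{\Lambda'\subset U}\mathcal A_m(\Lambda')$. The same holds with $\mathcal S_{m-1}$ in place of $\mathcal A_m$.*

For $m=1$, one number per trial therefore determines the ranges, the Beta exponents, and the analytic factors of all $n$ independent parameters.

### 3.3. A specified scalar model

For an analytic model, we can leave $Q$ unchanged and let the box be generic. "Almost every box" refers to Lebesgue measure on the endpoints. Write $\partial_T=\prod_{j\in T}\partial_j$, and let $R_k(\lambda)$ be the $2^n\times2n$ matrix with rows indexed by $T\subset\{1,\dots,n\}$ and columns
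$$
\partial_T\big[(\partial_jQ)^{-k}\big],\qquad \partial_T\big[\lambda_j(\partial_jQ)^{-k}\big],\qquad j=1,\dots,n.
$$
After scaling the columns, the entries are polynomials in $k$. We prove the following in Sec. A.4.

**Theorem 3.4.** *Let $U$ be a product of open intervals, and let $Q:U\to\mathbb R$ be analytic with nowhere vanishing partial derivatives.*

1. *Suppose that for each $k\ge1$, either $R_k$ has rank $2n$ at some point, or (2.1) has full rank for some box. Then (N1) and (N2) hold for almost every box.*
2. *If $n=2$, exactly one of the following holds.*
   - *$Q=G(h_1(\lambda_1)+h_2(\lambda_2))$ with $h_1,h_2$ analytic, and $\mathcal A_1(\Lambda)$ is identified for no box.*
   - *$\mathcal A_1(\Lambda)$ is identified for almost every box.*

### 3.4. Limits of identification

The next result is proved in Sec. A.5.

**Theorem 3.5.**

1. *Suppose $Q=G(h_1(\lambda_1)+h_2(\lambda_2),\lambda_3,\dots,\lambda_n)$, where the $h_i$ are analytic with nowhere vanishing derivatives. Then infinitely many members of $\mathcal A_1(\Lambda)$ have the same output distribution.*
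2. *Suppose $n=m+1$, $Q$ is analytic, and $J_Q$ has rank $m$ somewhere in the interior of $\Lambda$. Then infinitely many members of $\mathcal A_{m+1}(\Lambda)$ have the same output distribution.*

The first part includes every linear scalar model. The second shows that Theorem 3.1 is false with $\mathcal A_{m+1}$ in place of $\mathcal A_m$.

## 4. Estimating the trial generating distribution

Let $q_1,\dots,q_K$ be independent observations from $QP^{\mathrm t}$. Both results of this section are proved in Sec. A.6.

### 4.1. A hierarchical Bayesian estimator

Place a prior $\Pi$ on the parameter distribution itself, and update it with the likelihood of the field data.

**Theorem 4.1.** *Assume $Q$ is nondegenerate on $\Lambda$. Let $\Pi$ be a prior on a weakly compact set $\mathcal C\subset\mathcal A_m(\Lambda)$. Suppose $P^{\mathrm t}\in\mathcal C$ and $\Pi\{P:\mathrm{KL}(P^{\mathrm t}\|P)<\epsilon\}>0$ for every $\epsilon>0$. Then $\Pi(\mathcal N\mid q_1,\dots,q_K)\to1$ almost surely for every weak neighborhood $\mathcal N$ of $P^{\mathrm t}$.*

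For example, fix the exponents and expand $f$ in tensor Chebyshev polynomials whose multi-indices $\alpha$ have at most $m$ nonzero entries. Draw the coefficients independently and uniformly from $[-MR^{-|\alpha|},MR^{-|\alpha|}]$, with $R>1$, and normalize. Every distribution in the support of this prior satisfies the hypothesis.

### 4.2. A polynomial rate for smooth interactions

For $\lambda\in\Lambda$, let $x_T=(\lambda_T,b^-_{T^c})$.

**Theorem 4.2.** *Let $m\ge2$, and let the box and the exponents be known. Let $\lambda$ be an interior point for which the points $x_T$, $|T|\le m-1$, are resolved. There are $r\in\mathbb N$ and $\beta>0$ such that, for every $M$, an explicit estimator satisfies*
$$
E\,|\hat f(\lambda)-f(\lambda)|\le CK^{-\beta}
$$
*uniformly over $P^{\mathrm t}\in\mathcal S_{m-1}(\Lambda)$ with $\|f\|_{C^r}\le M$.*

By Theorem 3.2, the hypothesis holds at any given interior point for almost every $\Psi$. The exponent $\beta$ is not optimized and deteriorates as $n$ grows.

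## 5. Examples

**Example 5.1 (decay).** The exponential decay model of [1] is $Q=\lambda_1e^{-T\lambda_2}=\exp(\log\lambda_1-T\lambda_2)$. It is additive, so $\mathcal A_1(\Lambda)$ is not identified on any box with $\lambda_1>0$.

Consider instead $y'=-\lambda_1y-\lambda_2y^2$ with $y(0)=1$, positive rates, and $Q=y(T)$. Then
$$
1/Q=e^{\lambda_1T}+\lambda_2\,\theta(\lambda_1),\qquad \theta(\lambda_1)=(e^{\lambda_1T}-1)/\lambda_1 .
$$
The ratio $\partial_1Q/\partial_2Q=(Te^{\lambda_1T}+\lambda_2\theta')/\theta$ is not a product of functions of one variable, since $\theta'$ is not proportional to $e^{\lambda_1T}$. By Theorem 3.4, for almost every box, one concentration measurement per trial determines the distributions of both rates within $\mathcal A_1(\Lambda)$.

**Example 5.2 (falling balls).** The field experiment in [1] records the flight time
$$
T=(V+s)/g,\qquad s=\sqrt{V^2+2gH},
$$
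with height $H>0$, initial velocity $V\in\mathbb R$, and acceleration $g>0$. Its gradient in $(H,V,g)$ is $(1,T,-T^2/2)/s$. After scaling rows and unknowns, (2.1) becomes
$$
A_H\,T^{2k}+B_V\,T^k+C_g=0\quad\text{at the eight vertices},
$$
where each unknown depends on the endpoint named in its subscript.

Take $V\in\{-R,R\}$, substitute $B_V=R^k\tilde B_V$, and let $R\to\infty$. Then $T/R\to2/g$ when $V=R$, and $RT\to H$ when $V=-R$. Dividing the first four equations by $R^{2k}(2/g)^k$, we obtain the limit system
$$
A_H(2/g)^k+\tilde B_+=0,\qquad \tilde B_-H^k+C_g=0 .
$$
Since $g$ and $H$ each take two distinct positive values, only the zero solution exists. Hence (2.1) has full rank for large $R$, and Theorem 3.4(1) applies.

Thus, for almost every known box and known exponents, flight times alone determine independent analytic distributions of all three parameters. Here the box must be known, because $T$ is unchanged when $(H,V,g)$ is multiplied by a positive constant.

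**Example 5.3 (an epidemic model).** The largest example in [1] has 15 independent Beta parameters and two outputs. Many of its posterior marginals remain close to the uniform prior. After almost any perturbation (3.1), either output alone determines all 15 marginals within $\mathcal A_1$. The two together determine any analytic pairwise dependence as well. We have not checked whether the unperturbed model is nondegenerate.

## 6. Conclusion

The indeterminacy of the calibration problem is not forced by having fewer outputs than parameters. For almost every model, $m$ outputs determine analytic interactions of order $m$, and a hierarchical Bayesian posterior converges to the trial generating distribution.

The argument uses a support that is a box and Beta-type behavior at its boundary. Three questions remain open. We do not know whether analyticity can be weakened to smoothness at order $m$. We have no rate at that order. Finally, we have shown that order $m+1$ fails for general models only when $n=m+1$.

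## Appendix A. Proofs

### A.1. The contribution of a face

Let $\psi$ be a smooth real function near $q^*\in\mathbb R^m$, with $\eta=\nabla\psi(q^*)\neq0$. For $u\in C^\infty(\Lambda)$, $\omega\ge1$, and smooth $\phi$ supported near $q^*$, define
$$
I_\omega(\phi,u)=\int_\Lambda\phi(Q)\,e^{i\omega\psi(Q)}\,u\,W_a\,d\lambda .
$$
If $P$ has density $W_ae^f$, then $I_\omega(\phi,e^f)$ is determined by $QP$.

Suppose $x\in F=F_{S,v}$ is resolved by $\eta$, and let $q^*=Q(x)$. Near $x$ we use the coordinates $y=\lambda_S$ and $t_j=|\lambda_j-b_j^{v_j}|$, $j\notin S$. Write $a_j=a_j^{v_j}$ and $A=\sum_{j\notin S}a_j$. Then $W_a=W_F(y,t)\prod_{j\notin S}t_j^{a_j-1}$, with $W_F$ smooth and positive near $x$.

The map $Q$ embeds a neighborhood $F_0$ of $x$ in $F$, and $\eta$ is normal to $Q(F_0)$ at $q^*$. We can therefore choose $\psi$ to vanish on $Q(F_0)$. Put $c_j(y)=\partial_{t_j}(\psi\circ Q)(y,0)$. At $x$,
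$$
c_j=-v_j\,\eta\cdot\partial_jQ(x)\ne0, \tag{A.1}
$$
and we shrink $F_0$ so that each $c_j$ has constant sign. Using principal powers, define on $F_0$
$$
\Theta=W_F\prod_{j\notin S}\Gamma(a_j)(-ic_j)^{-a_j},\qquad
L_ku=\sum_{|\gamma|=k}\partial_t^\gamma u\prod_{j\notin S}\frac{\Gamma(a_j+\gamma_j)}{\Gamma(a_j)\,\gamma_j!}\,(-ic_j)^{-\gamma_j}.
$$
The function $\Theta$ is nonzero and has constant argument, and $L_0u=u$.

**Lemma A.1.** *The following hold for all $\phi$ supported in a sufficiently small neighborhood of $q^*$.*

1. *For any box and any $\psi$, if $Q^{-1}(q^*)$ contains no $\eta$-critical point of the box, then $|I_\omega(\phi,u)|\le C_l\,\omega^{-l}\|\phi\|_{C^l}\|u\|_{C^l}$ for every $l$.*
2. *Let $x$ and $\psi$ be as above, and let $k\ge0$. Suppose all derivatives of $u$ of order less than $k$ vanish on $F$. Then, for some $r$ independent of $\phi$ and $u$,*
$$
\Big|\,\omega^{A+k}I_\omega(\phi,u)-\int_{F_0}\phi(Q)\,\Theta\,L_ku\,dy\,\Big|\le C\omega^{-1}\|\phi\|_{C^r}\|u\|_{C^r}. \tag{A.2}
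$$

*When $S$ is empty, the integral means evaluation at $x$.*

*Proof.* Let $\Phi=\psi\circ Q$, and let $Z$ be the closed set on which
$$
(z_j-b_j^-)(b_j^+-z_j)\,\partial_j\Phi(z)=0\quad\text{for all }j.
$$
On $Q^{-1}(q^*)$, it consists of the $\eta$-critical points. Near a point outside $Z$, some coordinate $\lambda_j$ is interior and has $\partial_j\Phi\ne0$. The weight is smooth in that coordinate. Repeated integration by parts in $\lambda_j$ then bounds a piece of $I_\omega$ localized there as in part 1.

In part 1, compactness shows that $Z$ misses the support of $\phi(Q)$ when the support of $\phi$ is small. A partition of unity finishes the proof.

In part 2, take a cutoff $\chi$ that equals $1$ near $x$ and has small support. Since $x$ is resolved, the same argument disposes of the integral against $1-\chi$. Since $Q$ embeds $F_0$, we may also assume that $\chi=1$ wherever $\phi(Q)\neq0$ on $F_0$.

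As $\Phi(y,0)=0$, we can write $\Phi=\sum_jt_jC_j(y,t)$ with $C_j$ smooth and $C_j(y,0)=c_j(y)$. The substitution $s_j=t_j|C_j(y,t)|$ is a local diffeomorphism that preserves the orthant. With $\varepsilon_j=\operatorname{sign}c_j$, it turns the remaining integral into
$$
\int\!\!\int_{s\ge0}B(y,s)\prod_{j\notin S}s_j^{a_j-1}e^{i\omega\varepsilon_js_j}\,ds\,dy,
$$
where $B$ is smooth and compactly supported.

The derivatives of $B$ of order less than $k$ vanish at $s=0$. Taylor's formula gives $B=\sum_{|\gamma|=k}s^\gamma B_\gamma$, with $B_\gamma$ smooth and compactly supported, and
$$
B_\gamma(y,0)=\phi(Q)\,W_F\,\frac{\partial_t^\gamma u}{\gamma!}\prod_{j\notin S}|c_j|^{-a_j-\gamma_j}.
$$
We now use the endpoint formula of Erdélyi [18]. For $c>0$, $\varepsilon=\pm1$, and smooth $w$ with support in a fixed bounded interval,
$$
\int_0^\infty s^{c-1}w(s)e^{i\varepsilon\omega s}\,ds=\Gamma(c)(-i\varepsilon\omega)^{-c}\,w(0)+O\big(\omega^{-c-1}\|w\|_{C^{r'}}\big),
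$$
where $r'$ depends only on $c$. The remainder is linear in $w$, so it commutes with derivatives in the other variables. Applying the formula successively in each $s_j$, with $c=a_j+\gamma_j$, gives (A.2). ∎

We draw two consequences. First, if $u>0$, $\phi\ge0$, and $\phi(q^*)>0$, then
$$
\omega^A I_\omega(\phi,u)\ \text{ converges to a nonzero limit.}\tag{A.3}
$$
Second, suppose $u$ is as in part 2 and $I_\omega(\phi,u)=0$ for all $\phi$ and $\omega$. Letting $\omega\to\infty$, and then concentrating $\phi$ at $q^*$, gives
$$
L_ku(x)=0. \tag{A.4}
$$

### A.2. Proof of Theorem 3.1

We use the anchored decomposition; see, e.g., [19]. If $h$ has order at most $w$, then
$$
h(\lambda)=\sum_{|S|\le w}\ \sum_{T\subset S}(-1)^{|S\setminus T|}\,h(\lambda_T,b^-_{T^c}). \tag{A.5}
$$
Indeed, Möbius inversion gives this identity with all $S$ included. The inner sum is a mixed difference in the variables of $S$, so it vanishes when $|S|>w$. In particular, *a function of order at most $w$ that vanishes on the $w$-skeleton of a box vanishes on the box.*

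Set $g=f'-f$. By (A.5), $g=\sum_{|T|\le m}g_T(\lambda_T)$ with smooth terms.

**Step 1: the exponents.** Let $\delta_j^\pm=a_j^\pm-a_j'^{\,\pm}$. Every face of dimension $m-1$ contains a resolved point. Applying (A.3) to $P$ and $P'$ gives
$$
\sum_{j\notin S}\delta_j^{v_j}=0\qquad\text{for all }v\text{ and all }S\text{ with }|S|=m-1 .
$$
Changing one sign in $v$ shows that $\delta_j^+=\delta_j^-$. Call this number $s_j$.

If $m\ge2$, exchanging an element of $S$ with an element of $S^c$ shows that all the $s_j$ are equal. Hence they are zero.

If $m=1$, then $\sum_js_j=0$. At a vertex $v$, take $\psi(q)=q-Q(v)$. The limits in (A.3) agree, so
$$
e^{f(v)}\prod_j(b_j^+-b_j^-)^{a_j^{-v_j}-1}\,\Gamma(a_j^{v_j})\,|\partial_jQ(v)|^{-a_j^{v_j}}
$$
is unchanged when $(a,f)$ is replaced by $(a',f')$. Take logarithms and recall that $g$ has order at most one. It follows that $\sum_js_j\log|\partial_jQ(v)|$ is a sum of functions of the individual signs $v_j$. Then (N3) gives $s=0$.

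**Step 2: values on the skeleton.** Now $a=a'$, so $u=e^{f'}-e^f$ satisfies $I_\omega(\phi,u)=0$ for every choice of $\phi$, $\psi$, and $\omega$. By (A.4) with $k=0$, $g$ vanishes at resolved points. By (N1) and continuity, it vanishes on the $(m-1)$-skeleton.

**Step 3: the form of the next derivatives.** Let $k\ge1$, and assume that all derivatives of $g$ of order less than $k$ vanish on the $(m-1)$-skeleton. On a face $F_{S,v}$ with $|S|=m-1$, every derivative of order $k$ that involves a free coordinate then vanishes. For the remaining derivatives of order $k$, we claim:

- (a) those involving two distinct coordinates $j,l\notin S$ vanish on $F_{S,v}$;
- (b) for $j\notin S$, the value $\partial_j^kg(y,v)$ depends on $v$ only through $v_j$.

For $m=1$, both claims follow from $g=\sum_jg_j(\lambda_j)$. Let $m\ge2$.

First, all derivatives of order $k$ vanish on the $(m-2)$-skeleton. To see this, write such a derivative as $\partial_j\partial^\gamma g$ with $|\gamma|=k-1$. Each face of dimension $m-2$ lies in a face of dimension $m-1$ on which $\lambda_j$ is free. The function $\partial^\gamma g$ vanishes on that larger face, and so does its tangential derivative.

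In (a), only the terms $g_T$ with $j,l\in T$ contribute. Each involves at most $m-2$ coordinates of $S$. The derivative therefore has order at most $m-2$ on $F_{S,v}$ and vanishes on the $(m-2)$-skeleton of that face. By (A.5), it is zero.

In (b), let $v'$ differ from $v$ only in a coordinate $l\ne j$. Again only terms with $j,l\in T$ contribute to $\partial_j^kg(y,v)-\partial_j^kg(y,v')$. The same argument shows that this difference is zero.

**Step 4: the induction.** We have $u=e^f(e^g-1)$. On the skeleton, the derivatives of $u$ of order less than $k$ vanish, and those of order $k$ are $e^f$ times those of $g$.

Fix $S$ and a point $y$ satisfying (N1) and (N2). Apply (A.4) at $(y,v)$. By (a), only the pure derivatives remain, so
$$
\sum_{j\notin S}\frac{\Gamma(a_j^{v_j}+k)}{\Gamma(a_j^{v_j})}\;\partial_{t_j}^kg(y,v)\;c_j^{-k}=0 .
$$
Here $\partial_{t_j}=-v_j\partial_j$. By (A.1), $c_j=-v_j\kappa\,\Delta_j(y,v)$, where $\kappa\ne0$ does not depend on $j$. The equation is therefore (2.1) with
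$$
u_{j,v_j}=\frac{\Gamma(a_j^{v_j}+k)}{\Gamma(a_j^{v_j})}\,\partial_j^kg(y,v),
$$
which is well defined by (b). Condition (N2) forces these numbers to vanish. Since such $y$ are dense, all derivatives of order $k$ vanish on the $(m-1)$-skeleton. This completes the induction.

Finally, if $g$ is analytic, it is zero because its Taylor series at a vertex is zero. If $g$ has order at most $m-1$, it is zero by Step 2 and (A.5). ∎

### A.3. Proof of Theorem 3.2

We first record an interpolation property. For distinct points $z_1,\dots,z_L\in U$ with $L\le4n+2$,
$$
\Psi\mapsto\big(Q(z_l),J_Q(z_l)\big)_{l\le L}\quad\text{is an affine surjection.}\tag{A.6}
$$
To see this, multiply $\prod_{l'\ne l}|\,\cdot-Y(z_{l'})|^2$ by an affine map. The product has degree at most $8n+3$. It has an arbitrary value and derivative at $Y(z_l)$, and zero value and derivative at the other points. Since $Y$ is an immersion, (A.6) follows.

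For $x$ in the relative interior of $F_{S,v}$ with $|S|\le m-1$, define $\eta_x$ by
$$
\eta_x\cdot\xi=\det\big(\partial_SQ(x),\mathbf e_1,\dots,\mathbf e_{m-1-|S|},\xi\big),
$$
where the $\mathbf e_i$ are coordinate vectors. By (A.6), $\eta_x\cdot\partial_jQ(x)$ is a nonzero polynomial in $\Psi$ for $j\notin S$. So the first two conditions of Definition 2.3 hold for almost every $\Psi$.

**Lemma A.2.** *Fix distinct points $x_1,\dots,x_L$ of the $(m-1)$-skeleton of $\Lambda$, with $L\le2n+1$. Let $\Lambda'\subset U$ range over boxes in which $d<L$ endpoints vary and the others are fixed. For almost every $\Psi$, there are no $\Lambda'$ and $z_1,\dots,z_L\in\Lambda'$ such that*

- *the $2L$ points $x_l,z_l$ are distinct;*
- *$Q(z_l)=Q(x_l)$ for each $l$; and*
- *$z_l$ is $\eta_{x_l}$-critical for $\Lambda'$ for each $l$.*

*Proof.* Restrict to the open set of full measure on which all $\eta_{x_l}\ne0$. Among finitely many possibilities, fix the face of $\Lambda'$ that contains each $z_l$ in its relative interior. Let $T_l$ be its set of free coordinates.

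The varying endpoints and the free coordinates of the $z_l$ form a vector $\theta$ in an open subset of $\mathbb R^{d+\sum|T_l|}$. The conditions are the $mL+\sum|T_l|$ equations
$$
Q(z_l)-Q(x_l)=0,\qquad \eta_{x_l}\cdot\partial_jQ(z_l)=0\quad(j\in T_l).
$$
By (A.6), we can vary the values and Jacobians at the $z_l$ freely while fixing those at the $x_l$. The left sides thus define a submersion in $(\Psi,\theta)$. Its zero set is a manifold of dimension $\dim\mathcal P+d-mL<\dim\mathcal P$, whose projection to $\mathcal P$ is null. ∎

**Proof of part 1.** Lemma A.2, with $L=1$, $d=0$, and $\Lambda'=\Lambda$, shows that a fixed point of the skeleton is resolved for almost every $\Psi$. Countable unions of null sets are null. This proves the statement about countable sets, and it gives (N1) on a fixed countable dense set of interior $y$.

For (N2), fix $S$, $y$, and $k$, and number the elements of $S^c$ as $1,\dots,N$, where $N\ge2$. Let $v^{j,\pm}$ have its first $j$ entries equal to $\pm1$ and the others equal to $\mp1$. These $2N$ sign vectors are distinct. Consider the square subsystem of (2.1) that they index.

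By (A.6), the values $\Delta_l(y,v^{j,\pm})$ can be prescribed arbitrarily. Set them equal to $1/(2N)$ when $l=j$, and to $1$ otherwise. Pairing the row $v^{j,\pm}$ with the unknown $u_{j,\pm}$ makes the subsystem strictly diagonally dominant. Its determinant is therefore a nonzero rational function of $\Psi$, and so is nonzero almost everywhere. Take the union of the exceptional sets over $S$, $y$, and $k$.

For (N3), let $m=1$. Let $v^T$ be the vertex whose positive entries are indexed by $T$. For $j\ge2$, define
$$
D_jh=h(v^{\{1,j\}})-h(v^{\{1\}})-h(v^{\{j\}})+h(v^{\emptyset}).
$$
Each $D_j$ annihilates sums of functions of single signs. So (N3) holds if the matrix $\big[D_j\log|\partial_lQ/\partial_1Q|\big]_{j,l\ge2}$ is invertible.

Its determinant is a polynomial in the numbers $\log|\partial_lQ|$ at $2n$ vertices. This polynomial is nonzero: the matrix is the identity when $\log|\partial_jQ(v^{\{1,j\}})|=1$ for $j\ge2$ and all the other logarithms are zero. By (A.6), the determinant vanishes only for a null set of $\Psi$.

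**Proof of part 2.** Fix a finite test set $X$. For $m=1$, it is the set of vertices. For $m\ge2$, it consists of $2n+1$ relative interior points of each face of dimension $m-1$.

For almost every $\Psi$, each $x\in X$ is resolved by $\eta_x$, and $Q$ is injective on $X$. We may also assume that Lemma A.2 holds for every subset of $X$ of admissible size, and for every family of boxes whose fixed endpoints are endpoints of $\Lambda$. There are finitely many such choices.

Suppose $QP=QP'$ and $\Lambda'\ne\Lambda$. Call $b_j^\pm$ *lost* if it is not an endpoint of the $j$th interval of $\Lambda'$. Let $d$ be the number of lost endpoints, so $1\le d\le2n$. Then $\Lambda'$ belongs to one of the above families with $d$ varying endpoints.

At least $d+1$ points of $X$ lie on a face that fixes some coordinate at a lost endpoint. For $m\ge2$, a single such face supplies them. For $m=1$, there are two cases.

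- If both endpoints of some interval are lost, all $2^n\ge2n+1$ vertices qualify.
- Otherwise, $2^{n-d}(2^d-1)$ vertices qualify, and this is at least $d+1$ because $n\ge3$.

Let $x$ be such a point, and choose $\psi$ for $x$ as in Sec. A.1. By (A.3), the integral $\int\phi\,e^{i\omega\psi}\,d(QP)$ has exact order $\omega^{-A}$ for suitable $\phi$ with arbitrarily small support. Lemma A.1(1), applied to $P'$, then yields a point $z\in\Lambda'$ with $Q(z)=Q(x)$ that is $\eta_x$-critical for $\Lambda'$.

We have $z\ne x$. Otherwise the lost endpoint $x_j$ would be interior to the $j$th interval of $\Lambda'$, forcing $\eta_x\cdot\partial_jQ(x)=0$. Since $Q$ is injective on $X$, the $d+1$ pairs $(x,z)$ consist of $2(d+1)$ distinct points. This contradicts Lemma A.2. ∎

### A.4. Proof of Theorem 3.4

**Part 1.** Since no partial derivative vanishes, the only critical points of a box are its vertices. The difference of the values of $Q$ at two vertices is strictly monotone in an endpoint that only one of them uses. So the vertex values are distinct for almost every box, which gives (N1).

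The minors of (2.1) are analytic functions on the convex open set of boxes in $U$. If one of maximal size is nonzero for some box, it is nonzero for almost every box.

It remains to deduce this from the rank condition on $R_k$. System (2.1) has full rank exactly when the $2n$ functions $(\partial_jQ)^{-k}$ and $\lambda_j(\partial_jQ)^{-k}$ are linearly independent on the vertices. The $2^n$ vertex values of a function are related by an invertible linear map to its mixed first divided differences. As the box shrinks to $\lambda$, these converge to the derivatives $\partial_T$ at $\lambda$. Hence (2.1) has full rank for small boxes near a point where $R_k$ has rank $2n$.

**Part 2.** The ratio $\varrho=\partial_1Q/\partial_2Q$ has constant sign. System (2.1) reads $u_{1,v_1}+u_{2,v_2}\varrho(v)^k=0$. Both (N2), for every $k$, and (N3) are therefore equivalent to
$$
\varrho(+,+)\,\varrho(-,-)\ne\varrho(+,-)\,\varrho(-,+).
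$$
If this holds for one box, it holds for almost every box, and Theorem 3.1 applies.

Otherwise $\varrho=h_1'(\lambda_1)/h_2'(\lambda_2)$ for analytic $h_i$ with nowhere vanishing derivatives. In the coordinates $h_1,h_2$, the domain is a rectangle on which the two partial derivatives of $Q$ are equal. So $Q$ is a function of $h_1+h_2$, and Theorem 3.5(1) applies. ∎

### A.5. Proof of Theorem 3.5

**Part 1.** After analytic changes of variable, it suffices to find infinitely many pairs of positive analytic densities on $[0,\ell_1]$ and $[0,\ell_2]$ with the same convolution. The other parameters can be taken uniform.

Let $\mu_i$ be the uniform density on $[0,\ell_i]$. Choose distinct $\zeta_i\in(2\pi/\ell_i)\mathbb N$ with $\tfrac12<\zeta_1^2/\zeta_2^2<2$. There are infinitely many choices. Define
$$
\rho_1(x)=\frac1{\ell_1}\Big[1-\Big(1-\frac{\zeta_1^2}{\zeta_2^2}\Big)\cos\zeta_1x\Big],\qquad 0\le x\le\ell_1,
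$$
and define $\rho_2$ by exchanging the indices. Both are positive probability densities.

The function $w=(1-\cos\zeta_1x)\mu_1$ satisfies $w''+\zeta_1^2w=\zeta_1^2\mu_1$ on $\mathbb R$ in the sense of distributions. Taking Fourier transforms gives
$$
\hat\rho_1(\xi)=\hat\mu_1(\xi)\,\frac{\zeta_1^2(\zeta_2^2-\xi^2)}{\zeta_2^2(\zeta_1^2-\xi^2)} .
$$
The corresponding factor for $\rho_2$ is the reciprocal. Hence $\rho_1*\rho_2=\mu_1*\mu_2$.

**Part 2.** Define a vector field $V$ by $V\cdot\xi=\det(\nabla Q_1,\dots,\nabla Q_m,\xi)$. It is analytic, divergence-free, tangent to the contours, and not identically zero. If $h$ vanishes on $\partial\Lambda$ and $u=V\cdot\nabla h$, the divergence theorem gives $\int_\Lambda\phi(Q)\,u\,d\lambda=0$ for every smooth $\phi$.

Let $h_0=\prod_j(\lambda_j-b_j^-)(b_j^+-\lambda_j)$. At least one of $h_0,\lambda_1h_0,\dots,\lambda_nh_0$ gives $u\not\equiv0$, since otherwise $h_0V\equiv0$. For small $\epsilon$, the densities $(1+\epsilon u)/|\Lambda|$ are positive and analytic. They have order at most $n=m+1$ and the same output distribution. ∎

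### A.6. Proofs of the results in Sec. 4

**Proof of Theorem 4.1.** By Theorem 3.1, $P\mapsto QP$ is a continuous injection on the compact set $\mathcal C$. It is therefore a homeomorphism onto its image. The output distributions are dominated by the image of Lebesgue measure on $\Lambda$, and $\mathrm{KL}(QP^{\mathrm t}\|QP)\le\mathrm{KL}(P^{\mathrm t}\|P)$.

Schwartz's theorem [20, Chap. 6] states that, in a dominated model, the posterior concentrates almost surely on every weak neighborhood of a distribution whose Kullback–Leibler neighborhoods have positive prior mass. Apply it to $QP^{\mathrm t}$ and use the homeomorphism. ∎

**Proof of Theorem 4.2.** By (A.5), $f(\lambda)$ is a fixed linear combination of the values $f(x_T)$. It suffices to estimate $f$ at one resolved point $x$, lying on a face of dimension $d$.

Take a smooth bump $\phi_0\ge0$ with $\phi_0(0)>0$, and put $\phi_h(q)=\phi_0((q-Q(x))/h)$. The known constant $Z_h=\int_{F_0}\phi_h(Q)\,\Theta\,dy$ satisfies $|Z_h|\asymp h^d$. Define
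$$
\hat u=\operatorname{Re}\ \frac{\omega^A}{KZ_h}\sum_{l=1}^K\phi_h(q_l)\,e^{i\omega\psi(q_l)} .
$$
Since $\Theta$ has constant argument, $Z_h^{-1}\int_{F_0}\phi_h(Q)\Theta e^f\,dy$ is an average of $e^f$ over points within $O(h)$ of $x$. Using (A.2) with $k=0$ for the bias, and boundedness of the summands for the variance, we obtain
$$
E\,|\hat u-e^{f(x)}|\le C\big(h+h^{-r-d}\omega^{-1}+h^{-d}\omega^AK^{-1/2}\big).
$$
Choose $\omega=h^{-r-d-1}$ and $h=K^{-\beta}$, with $1/\beta=2\big(1+d+A(r+d+1)\big)$. The right side is then $O(K^{-\beta})$. Truncate $\hat u$ to $[e^{-M},e^M]$ and take its logarithm. Finally, use the largest $r$ and the smallest $\beta$ among the finitely many points $x_T$. ∎
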